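# Slepton flavour determines the symmetry breaking scales of a left-right extension of the MSSM

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the inverse problem of the supersymmetric left-right model with two bidoublets and flavour-blind boundary conditions, in the leading-logarithm approximation. The inputs are the lepton mass matrices, the flavour violating entries and mass splittings of the left and right sleptons, and the overall normalization of the soft terms. For almost every parameter point these data determine uniquely both neutrino coupling matrices, the bidoublet mixing angle, and each of the scales $v_{BL}$, $v_R$ and $m_{GUT}$. No flavour ansatz or gauge coupling unification is needed. We give an explicit reconstruction procedure and show that exactly three sum rules remain as tests of the model. We also show that the positron polarization asymmetry in $\mu^+\to e^+\gamma$ covers the whole interval $[-1,1]$, including the value $-1$ that had been thought impossible.

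## I. INTRODUCTION

A high-scale seesaw explains small neutrino masses with particles far too heavy to be produced. Supersymmetry offers indirect access to them, since their Yukawa couplings induce lepton flavour violation (LFV) in the slepton masses [1]. In the type-I seesaw, the left slepton and light neutrino mass matrices determine the heavy sector in principle [2, 3]. The scale at which the soft terms are universal must, however, be supplied as an input.

In left-right (LR) models the right sleptons carry information too [4]. Esteves et al. [5] studied the model of Refs. [6] with two-loop renormalization group equations (RGEs), for two special fits of neutrino data. They found that ratios of right and left LFV slepton decays are correlated with $\ln(v_R/m_{GUT})/\ln(v_{BL}/m_{GUT})$. They concluded that separating $v_{BL}$ from $v_R$ requires further theoretical input, such as GUT thresholds. They also found a polarization asymmetry roughly in $[0,1]$ and argued that $-1$ cannot be reached. A later review excludes negative values altogether [7]. A follow-up paper [8] showed that the rates depend strongly on one more parameter, the bidoublet mixing angle.

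Intermediate scales can also be sought in the flavour-blind part of the spectrum, by upward evolution or through mass invariants [8, 9]. That approach does not reconstruct the lepton coupling matrices. In the non-supersymmetric LR model, the Dirac couplings follow from the light and heavy neutrino mass matrices [10], but the heavy one must then be measured directly.

Ref. [5] noted that the model has more observables than parameters. To our knowledge it has not been shown that the equations can be inverted, or that their solution is unique. We prove both at leading-logarithmic order, for general flavour structure. We use fewer observables than were counted in [5], because the flavour-blind slepton masses are discarded. We also determine two more parameters, $m_{GUT}$ and the bidoublet angle.

Section II defines the model and the approximation. Section III contains the reconstruction, the uniqueness theorem and the consequences for LFV observables. Section IV concludes. A technical lemma is proved in the appendix.

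## II. LEFT-RIGHT SUPERSYMMETRIC MODEL

### A. From the GUT scale to the $SU(2)_R$ breaking scale

The gauge group is $SU(3)_c\times SU(2)_L\times SU(2)_R\times U(1)_{B-L}$, and parity is conserved. The leptonic superpotential is

$$
\mathcal W\supset\sum_{k=1}^2Y_k\,L\Phi_kL^c+f\,L\Delta L+f^*L^c\Delta^cL^c ,\tag{1}
$$

with $Y_k$ hermitian and $f$ symmetric. The soft terms are universal at $m_{GUT}$, with scalar mass $m_0$ and trilinear parameter $A_0$.

As in [5], one pair of Higgs doublets and the charged and left-handed components of the $\Delta$ triplets decouple at $v_R$. The light doublets are combinations of the bidoublets with real mixing angles $\theta_1,\theta_2$. Their couplings $D\equiv Y_e$ and $Y\equiv Y_\nu$ are therefore hermitian. With $c=\cos(\theta_2-\theta_1)$, one has [8]

$$
\sum_kY_kY_k^\dagger=\frac{Y^2+D^2+c\,\{D,Y\}}{1-c^2}.\tag{2}
$$

We work in the basis $D={\rm diag}(d_1,d_2,d_3)$. The charged lepton masses fix the distinct, nonzero numbers $|d_i|$, but not their signs. We write $D=\sigma|D|$ with $\sigma={\rm diag}(\pm1,\pm1,1)$, the overall sign being absorbed in $c$.

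### B. Below the $SU(2)_R$ breaking scale

The vacuum value $\langle\Delta^{c\,0}\rangle=v_{BL}/\sqrt2$ gives the singlet neutrinos the mass matrix $M=\sqrt2\,v_{BL}f^*$, up to an irrelevant sign. The light neutrino mass matrix is $-v_u^2\kappa/2$, where

$$
\kappa=YM^{-1}Y^T .\tag{3}
$$

We take $Y$ and $M$ invertible. We define $N=(M^\dagger M)^{1/2}=\sum_iM_i\Pi_i$, where $M_i$ are the singlet masses and $\Pi_i$ the spectral projectors.

Masses are measured in units of a reference scale $\mu_0$ below the singlet masses, at which the soft terms are specified. Let $t=\ln v_R$ and $\mathcal L=\ln(m_{GUT}/v_R)$. The symbol $\doteq$ means equality up to a multiple of the unit matrix. In the basis of positive charged lepton masses we write

$$
(m_L^2)^T\doteq-\xi P_L,\qquad m_{e^c}^2\doteq-\xi\,\sigma P_R\sigma,\qquad \xi=\frac{3m_0^2+A_0^2}{8\pi^2}.\tag{4}
$$

Above $v_R$, the one-loop RGEs of [4, 5] give both sectors the same contribution $\mathcal L\,(2\sum_kY_kY_k^\dagger+6ff^\dagger)$. By Eq. (2) this equals

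$$
H=h_1(Y^2+D^2)+h_2\{D,Y\}+h_3N^2,\qquad
h_1=\frac{2\mathcal L}{1-c^2},\quad h_2=c\,h_1,\quad h_3=\frac{3\mathcal L}{v_{BL}^2}.\tag{5}
$$

Below $v_R$, the coupling $D$ acts in both sectors. The coupling $Y$ acts only on the left sleptons, and each singlet contributes down to its own mass [3]. Hence

$$
P_L=H+K+tD^2,\qquad P_R=H+2tD^2,\qquad K=Y(t-\ln N)Y .\tag{6}
$$

Gauge contributions and $D$-terms are flavour blind and drop out of Eq. (4). Equations (3)–(6) define the approximation used in this paper.

### C. Parameter counting

We take $\xi$ and $\tan\beta$ as known, as in the counting of [5]. At fixed $\kappa$ one has $M=Y^T\kappa^{-1}Y$. There remain 13 real unknowns: nine in $Y$, together with $t,h_1,h_2,h_3$. The last four are equivalent to

$$
c=\frac{h_2}{h_1},\qquad \mathcal L=\frac{h_1^2-h_2^2}{2h_1},\qquad
v_{BL}=\sqrt{\frac{3\mathcal L}{h_3}},\qquad v_R=e^t,\qquad m_{GUT}=v_R\,e^{\mathcal L}.\tag{7}
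$$

The signs $\sigma$ are also unknown. The replacement $(Y,c)\to(-Y,-c)$ is a field redefinition, and we identify points related by it.

The traceless parts of the slepton mass matrices provide 16 real observables. Twelve are off-diagonal and four are mass splittings. The off-diagonal entries alone are too few to fix 13 unknowns.

## III. ANALYTIC RESULTS

### A. Procedure for the reconstruction

The left-right difference isolates the type-I matrix $K$, now with cutoff $v_R$:

$$
K=P_L-P_R+tD^2+k\,\mathbb 1 .\tag{8}
$$

Here $P_{L,R}$ stand for the measured traceless parts, and the real number $k$ accounts for the unknown trace.

For trial values of $\sigma$, $t$ and $k$ with $K>0$, define

$$
R=K^{-1/2}\kappa\,(K^{-1/2})^T,\qquad X=(RR^\dagger)^{-1/2}.
$$

For $0<x<v_R/e$, let $\ell(x)>1$ solve $\ell e^{-\ell}=x/v_R$. The solutions of Eqs. (3) and (8) with all $M_i<v_R/e$ are then exactly

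$$
Y^2=K^{1/2}\,\ell(X)^{-1}K^{1/2},\qquad M=Y^T\kappa^{-1}Y,\tag{9}
$$

where $Y$ is any hermitian square root. This is the inversion of Refs. [2, 3], with parity fixing the basis of the singlets.

To derive Eq. (9), write $M=V^*\hat MV^\dagger$ with $V$ unitary and $\hat M={\rm diag}(M_i)$. Set $\hat\ell=t-\ln\hat M$, $\hat x=\hat M\hat\ell$ and $E=YV\hat\ell^{1/2}$. Then

$$
K=EE^\dagger,\qquad \kappa=E\hat x^{-1}E^T,\qquad Y^2=E\hat\ell^{-1}E^\dagger .
$$

Thus $U=K^{-1/2}E$ is unitary, $R=U\hat x^{-1}U^T$ and $X=U\hat xU^\dagger$, which gives Eq. (9). Conversely, a Takagi factorization of $R$ defines $U$, $\hat x$ and $E=K^{1/2}U$. For $Y$ as in Eq. (9), the matrix $V=Y^{-1}E\hat\ell^{-1/2}$ is unitary, and the steps can be reversed. A singlet with $v_R/e<M_i<v_R$ corresponds to the other root, $\ell<1$.

With $Y$ and $N$ known, the right slepton equation is linear in the $h_n$:

$$
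P_R-2tD^2\in\mathcal S\equiv{\rm span}_{\mathbb R}\big\{\mathbb 1,\;Y^2+D^2,\;\{D,Y\},\;N^2\big\}.\tag{10}
$$

The space $\mathcal S$ is generically four-dimensional, so Eq. (10) imposes five real conditions on the two numbers $t$ and $k$. For $M_i<v_R/e$ there are generically 16 discrete cases to try: four choices of $\sigma$ and four square roots up to an overall sign. Once Eq. (10) holds, its expansion coefficients are the $h_n$, and Eq. (7) gives the scales.

### B. Uniqueness

An overdetermined system can still have several solutions. Generically this one does not.

**Theorem 1.** *Fix $|D|$ and $\xi$. For every $\sigma$ and almost every $(Y,M,t,h_1,h_2,h_3)$, no other parameter point, with the same or a different $\sigma$, gives the same $\kappa$ and the same traceless parts of $m_L^2$ and $m_{e^c}^2$. The map from parameters to observables generically has full rank. Hence the observables locally satisfy exactly three independent relations.*

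The three relations are the conditions in Eq. (10) that remain after solving for $t$ and $k$.

The proof uses an auxiliary problem. In Eq. (6), replace $\ln N$ by $\sum_iu_i\Pi_i$ and treat the $u_i$ as independent variables. At fixed $\kappa$ this defines a *relaxed map* from the 16 variables $(Y,t,h_n,u_i)$ to the 16 observables. Unlike the physical map, it is algebraic.

**Lemma.** *For each $\sigma$, the following hold outside a closed set of measure zero. All variations are at fixed $\kappa$.*

*(i) The matrices $\mathbb 1,\ D,\ D^2,\ Y^2,\ \{D,Y\},\ \{D,Y^2\},\ N^2,\ Y\Pi_1Y,\ Y\Pi_2Y$ form a basis of the hermitian matrices.*

*(ii) The relaxed map has an invertible Jacobian at $u_i=\ln M_i$.*

*(iii) Let $\rho={\rm diag}(\pm1,\pm1,1)$, and consider variations of $(Y,t,h_n)$ with $\delta M_i=0$ and $\delta(P_L-\rho P_R\rho)\doteq0$. If $\rho=\mathbb 1$, they have $\delta Y=0$ and $\delta t=0$. If $\rho\ne\mathbb 1$, they form a space of dimension at most two.*

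*(iv) If $\delta M_i=0$, $\delta(Y^2)\in\mathcal S$ and $\{D,\delta Y\}\in\mathcal S$, then $\delta Y=0$.*

We call a point generic if these statements hold and both $N$ and $Y^2$ have distinct eigenvalues.

*Proof of Theorem 1.* A physical variation is a relaxed one with $\delta u_i=\delta M_i/M_i$. By (ii), the physical map has full rank at generic points. This gives $16-13=3$ relations.

*Step 1: a second solution would come in a family.* Suppose uniqueness fails on a set of positive measure. The pairs $(p,p')$ of inequivalent points with equal observables form a real analytic set, which is a countable union of analytic manifolds [11]. By Sard's theorem, the projection to $p$ is a submersion somewhere on one of them. So there is an analytic second solution $p'(p)$ on an open set, with a fixed sign matrix $\sigma'$.

Both points have the same image, and the map has full rank at generic $p$. Hence $p\mapsto p'$ is a local diffeomorphism there. After shrinking the open set, we may take both $p$ and $p'$ generic. Primes will denote quantities at $p'$.

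*Step 2: the masses $M_i'$ do not depend on $s=(t,h_1,h_2,h_3)$.* Hold $Y$ and $M$ fixed. By Eq. (6), the observables are affine functions of $s$. By (ii) at $p'$, the relaxed map has a local inverse, and this inverse is algebraic [12]. Thus $Y'$ and $u_i'=\ln M_i'$ are algebraic functions of $s$.

The $M_i'$ are the singular values of $Y'^T\kappa^{-1}Y'$, so $e^{u_i'}$ is algebraic too. This forces $u_i'$ to be constant. Otherwise, on some line in $s$, it would have a pole on its Riemann surface, and its exponential would have an essential singularity.

*Step 3: $\sigma'=\sigma$.* Put $\rho=\sigma\sigma'$. Equality of the observables gives

$$
P_L'-\rho P_R'\rho\doteq P_L-P_R=K-tD^2 .
$$

The right-hand side does not depend on the $h_n$. Varying the three $h_n$ therefore gives three independent variations of $p'$ of the kind considered in (iii). This is possible only if $\rho=\mathbb 1$. It then follows from (iii) that $Y'$ and $t'$ do not depend on the $h_n$.

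*Step 4: $t'=t$.* As the $h_n$ vary, $P_R-2tD^2$ sweeps out an open subset of $\mathcal S$ modulo $\mathbb 1$. Meanwhile $P_R-2t'D^2$ stays in the fixed space $\mathcal S'$. Hence $\mathcal S'=\mathcal S$ and $(t-t')D^2\in\mathcal S$. By (i), $D^2\notin\mathcal S$, so $t'=t$.

*Step 5: $Y'=\pm Y$.* Now vary $t$. The space $\mathcal S'=\mathcal S$ and the masses $M_i'$ stay fixed, so (iv) shows that $Y'$ is fixed. Differentiating $P_L'-P_R'\doteq P_L-P_R$ with respect to $t$ gives $Y'^2\doteq Y^2$.

Thus $Y'$ commutes with $Y^2$. Since $Y^2$ has distinct eigenvalues, $Y'=\alpha_0+\alpha_1Y+\alpha_2Y^2$ with real coefficients. The condition $\{D,Y'\}\in\mathcal S$ and (i) give $\alpha_0=\alpha_2=0$. Then $Y'^2\doteq Y^2$ gives $\alpha_1=\pm1$.

It follows that $M'=M$ and $(h_1',h_2',h_3')=(h_1,\pm h_2,h_3)$. So $p'$ is equivalent to $p$, a contradiction. ∎

### C. LFV of leptons

The positron polarization asymmetry in $\mu^+\to e^+\gamma$ is [13]

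$$
\mathcal A=\frac{|A_L|^2-|A_R|^2}{|A_L|^2+|A_R|^2}.\tag{11}
$$

Take $A_0=0$, so that the trilinear terms conserve flavour at our order, and neglect $m_e$. To first order in the mass insertions, $|A_{L,R}|=F_{L,R}\,|(P_{L,R})_{\mu e}|$. The loop factors $F_{L,R}$ depend on the spectrum, and we assume that neither vanishes accidentally.

The earlier restrictions on $\mathcal A$ rest on the observation that the left sleptons receive an extra contribution below $v_R$ [5, 7]. That contribution, $K$, is a positive matrix. Its off-diagonal entries have no definite sign, however, and can cancel those of $H$.

An example is provided by diagonal $Y={\rm diag}(y_i)$, the "$f$ fit" of [5], for which

$$
(P_R)_{\mu e}=h_3(N^2)_{\mu e},\qquad
(P_L)_{\mu e}=h_3(N^2)_{\mu e}-y_ey_\mu(\ln N)_{\mu e}.\tag{12}
$$

The last term is absent if all singlets are removed at a common scale. For real $\kappa$, with both entries nonzero, $\mathcal A=-1$ is reached at

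$$
v_{BL}^2=\frac{3\mathcal L\,(N^2)_{\mu e}}{y_ey_\mu(\ln N)_{\mu e}} .\tag{13}
$$

The right-hand side changes sign under $y_e\to-y_e$, so it can always be made positive. As a rough estimate, comparable masses $M_i\sim10^{13}$ GeV and $y_i\sim0.1$ give $v_{BL}$ of a few times $10^{14}$ GeV. This lies within the range studied in [5].

The effect needs neither CP conservation nor a special value of $v_{BL}$. Let "off" denote the off-diagonal part of a matrix.

**Theorem 2.** *Fix $\sigma$, $c$, the three scales, and any invertible $\kappa$ with $\kappa_{ee}\kappa_{e\mu}\ne0$. For singlet masses sufficiently far below $v_R$, there is a continuous family of parameter points, labelled by $\lambda\in[0,1]$, that reproduce $\kappa$ and satisfy*

$$
P_L^{\rm off}=(1-\lambda)K^{\rm off},\qquad P_R^{\rm off}=-\lambda K^{\rm off},\qquad K_{\mu e}\neq0 .\tag{14}
$$

*Proof.* We first find a positive diagonal matrix $\hat Y_0$ for which $(\ln N)_{\mu e}\neq0$. For diagonal $Y$ one has $(M^{-1})_{ij}=\kappa_{ij}/(y_iy_j)$. Let $y_e\to0$. Then $M_1\simeq y_e^2/|\kappa_{ee}|$, the other two masses have finite nonzero limits, and $(\Pi_1)_{\mu e}\simeq y_e\kappa_{\mu e}/(y_\mu\kappa_{ee})$. Therefore

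$$
(\ln N)_{\mu e}=\frac{2y_e\kappa_{\mu e}}{y_\mu\kappa_{ee}}\ln y_e+O(y_e),
$$

which is nonzero for small $y_e$. Fix such a $\hat Y_0$.

Now put $Y=\epsilon\hat Y$, where $\hat Y$ has the same diagonal as $\hat Y_0$. Then $N=\epsilon^2\hat N$. Define $\Lambda=t-2\ln\epsilon$ and $Z=\hat Y(\ln\hat N)\hat Y$, so that $K=\epsilon^2(\Lambda\hat Y^2-Z)$. The first two conditions in Eq. (14) are equivalent to $(H+\lambda K)^{\rm off}=0$, that is,

$$
\Big[\frac{h_2}{\epsilon}\{D,\hat Y\}+(h_1+\lambda\Lambda)\hat Y^2-\lambda Z+\epsilon^2h_3\hat N^2\Big]^{\rm off}=0 .\tag{15}
$$

If $h_2\ne0$, divide by $h_2/\epsilon$. As $\epsilon\to0$, the equation tends to $\{D,\hat Y\}^{\rm off}=0$, uniformly in $\lambda$. Since $d_i+d_j\neq0$, the implicit function theorem gives a solution $\hat Y=\hat Y_0+O(\epsilon\Lambda)$ that is continuous in $\lambda$. For this solution $K^{\rm off}/\epsilon^2=-Z^{\rm off}+O(\epsilon\Lambda^2)$.

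If $h_2=0$, divide instead by $h_1+\lambda\Lambda$. The equation tends uniformly to $(\hat Y^2)^{\rm off}=0$, whose linearization at $\hat Y_0$ is invertible. Again there is a solution tending to $\hat Y_0$, and Eq. (15) gives

$$
K^{\rm off}=-\frac{\epsilon^2}{h_1+\lambda\Lambda}\big[h_1Z+\epsilon^2\Lambda h_3\hat N^2\big]^{\rm off}.
$$

In both cases $K_{\mu e}\ne0$ for small $\epsilon$, because $Z_{\mu e}\neq0$ at $\hat Y_0$. ∎

Along this family,

$$
\mathcal A=\frac{(1-\lambda)^2F_L^2-\lambda^2F_R^2}{(1-\lambda)^2F_L^2+\lambda^2F_R^2},\tag{16}
$$

which takes every value in $[-1,1]$. At $\lambda=1$ the whole left slepton matrix is diagonal, and LFV resides only in the right sector. At $\lambda=0$ the right slepton matrix is diagonal, as in a pure seesaw. No measured value of $\mathcal A$ can therefore exclude the model on its own.

### D. LFV at colliders

The stau decay ratios of [5] were computed for degenerate singlets, $N=M_S\mathbb 1$. In that case $h_3N^2$ is flavour blind. At fixed $M_S$, the scale $v_{BL}$ then disappears from all 16 observables. For example, at $c=0$,

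$$
\frac{(P_R)_{ij}}{(P_L)_{ij}}=\frac{2\ln(m_{GUT}/v_R)}{2\ln(m_{GUT}/v_R)+\ln(v_R/M_S)},\qquad i\neq j.\tag{17}
$$

The logarithm $\ln(v_R/v_{BL})$ in [5] results from ending the $Y_\nu$ running at $v_{BL}$. Singlets lighter than $v_{BL}$ keep contributing below that scale, and $\ln(v_R/M_S)$ appears instead.

At this order, slepton flavour is sensitive to $v_{BL}$ through the term $3\mathcal LN^2/v_{BL}^2$, and only when the singlets are non-degenerate. This also shows that "almost every" cannot be replaced by "every" in Theorem 1.

## IV. CONCLUSIONS

At leading-logarithmic order, the flavour-dependent parts of the two slepton mass matrices, together with the lepton mass matrices, generically determine $Y_\nu$, $f$, the bidoublet angle, $v_{BL}$, $v_R$ and $m_{GUT}$. The solution is globally unique, including all physical signs. It is obtained from Eqs. (7)–(10) without information on GUT thresholds, and three sum rules are left over. The polarization asymmetry in $\mu^+\to e^+\gamma$ can take any value in $[-1,1]$.

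The reconstruction is a statement of principle, like its type-I counterpart [2]. It needs the full neutrino mass matrix, including Majorana phases, and the phases of the slepton mixings. We have not estimated the precision required. Local invertibility survives sufficiently small higher-order corrections, since it rests on a nonzero Jacobian minor. Global uniqueness has been proved only for Eqs. (3)–(6), and a fit to data would need the two-loop RGEs of [5] and the threshold corrections.

## APPENDIX: PROOF OF THE LEMMA

Each statement asserts a lower bound on the rank of a matrix. That matrix is analytic in $(Y,M)$ and polynomial in $(t,h_n)$. The set of invertible $(Y,M)$ with distinct $M_i$ has one connected component for each signature of $Y$. It suffices to find one example in each component, and $t$ and $h_n$ may take any real values in it.

Below, $Y_0={\rm diag}(y_i)$ has generic entries with arbitrary prescribed signs. The matrix $B$ has zeros on the diagonal and ones elsewhere. We write $M=V^*\hat MV^\dagger$ as before.

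### 1. Variations at fixed $\kappa$

Let $\Gamma=Y^{-1}\delta Y$ and $G=\Gamma+\Gamma^\dagger=Y^{-1}\delta(Y^2)Y^{-1}$. From $M=Y^T\kappa^{-1}Y$ we get $\delta M=\Gamma^TM+M\Gamma$. Hence

$$
\delta(N^2)=\Gamma^\dagger N^2+N^2\Gamma+M^\dagger G^*M,\qquad \frac{\delta M_i}{M_i}={\rm Tr}(\Pi_iG).\tag{A1}
$$

Define $\langle T\rangle_i={\rm Tr}(\Pi_iY^{-1}TY^{-1})$. Varying $K=Y(t-\ln N)Y$ gives

$$
\langle\delta K\rangle_i=\delta t+(t-\ln M_i-1)\,\frac{\delta M_i}{M_i}.\tag{A2}
$$

### 2. Statement (i)

Take $Y=Y_0+\eta B$ and $V=e^{i\epsilon B}$, with $\eta$ and $\epsilon$ small and real. The matrices $\mathbb 1,D,D^2$ span the diagonal matrices. At order $\eta$, the off-diagonal entries of $Y^2$, $\{D,Y\}$ and $\{D,Y^2\}$ are

$$
y_i+y_j,\qquad d_i+d_j,\qquad (d_i+d_j)(y_i+y_j).
$$

Dividing by the last gives the three-component vectors $1/(d_i+d_j)$, $1/(y_i+y_j)$ and $1$. These are independent for generic $y_i$. So the first six matrices span the real symmetric matrices.

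At leading order, the imaginary parts of $Y\Pi_kY$ and $N^2$ are $\epsilon\,y_iy_j(\delta_{jk}-\delta_{ik})$ and $\epsilon(M_j^2-M_i^2)$. For $k=1,2$, the former span the antisymmetric matrices $z$ with $\sum_{\rm cyc}z_{ij}/(y_iy_j)=0$. The latter generically violates this relation. This completes the basis.

### 3. Statement (ii)

The Jacobian determinant $J$ is a homogeneous polynomial of degree nine in $(t,h_n,u_i)$. By scaling $(t,h_n)$ to large values, it suffices to show that $J\not\equiv0$ at $u_i=0$. There, a null vector obeys

$$
t\,\delta(Y^2)=k\,\mathbb 1+\delta t\,D^2+\sum_iw_iY\Pi_iY,\tag{A3}
$$

$$
h_1\delta(Y^2)+h_2\{D,\delta Y\}+h_3\delta(N^2)+2\delta t\,D^2+\delta h_1(Y^2+D^2)+\delta h_2\{D,Y\}+\delta h_3N^2\doteq0,\tag{A4}
$$

where $w_i=\delta u_i-\delta t$ and $k$ is real.

*The case $h_3=0$.* Take $t,h_1\ne0$ and small $h_2\neq0$. We claim that no nonzero null vector has $\delta t=0$.

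If $\delta t=0$, Eq. (A3) expresses $\delta Y$ through $k$ and the $w_i$, and its $k$-dependent part is $kY^{-1}/2t$. Equation (A4) becomes a linear relation with coefficients $w_i$, $h_2k$, $\delta h_n$ and a multiple of $\mathbb 1$. As $h_2\to0$, the matrices in this relation tend, up to nonzero factors, to

$$
Y\Pi_iY\ (i=1,2,3),\quad\{D,Y^{-1}\},\quad Y^2+D^2,\quad\{D,Y\},\quad N^2,\quad\mathbb 1 .
$$

These eight matrices are independent by (i). Indeed $\sum_iY\Pi_iY=Y^2$, and by the Cayley–Hamilton theorem $Y^{-1}$ is a quadratic polynomial in $Y$ with nonzero leading coefficient. The claim follows.

So either $J\neq0$ and we are done, or the Jacobian has corank one and its null vector has $\delta t\ne0$.

*The case of corank one.* Let $C$ be the traceless hermitian component of the left null vector that multiplies Eq. (A4). It is nonzero. Otherwise the other component would be orthogonal to every $\delta(Y^2)$ and would vanish too. First-order perturbation theory gives

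$$
\partial J/\partial h_3\big|_{h_3=0}\propto{\rm Tr}\,[C\,\delta(N^2)],
$$

with a nonzero factor, where $\delta(N^2)$ is evaluated on the null vector.

Now replace $\hat M$ by ${\rm diag}(M_ie^{i\phi_i})$. This leaves $N$ unchanged, and hence also the Jacobian at $h_3=0$ and both null vectors. By Eq. (A1), in the eigenbasis of $N$,

$$
{\rm Tr}\,[C\,\delta(N^2)]={\rm const}+\sum_{i\ne j}C_{ji}\,G_{ij}^*\,M_iM_j\,e^{i(\phi_j-\phi_i)} .\tag{A5}
$$

The six Fourier modes are distinct. It remains to show that $C_{ji}G_{ij}^*\neq0$ for some $i\ne j$.

First, $C$ is orthogonal to $\mathbb 1$, $N^2$ and $\{D,Y\}$. In the eigenbasis of $N$, the diagonals of these three matrices are generically independent. So $C$ cannot be diagonal.

Second, Eq. (A3) gives, for $i\ne j$,

$$
t\,G_{ij}=k\,(Y^{-2})_{ij}+\delta t\,(Y^{-1}D^2Y^{-1})_{ij}.
$$

Since $k$ and $\delta t\neq0$ are real, this is nonzero whenever ${\rm Im}[(Y^{-2})_{ij}^*(Y^{-1}D^2Y^{-1})_{ij}]\ne0$. For $Y=Y_0$, that imaginary part equals, up to a sign, the Jarlskog invariant of $V$ times $\det[\,1,\ y_l^{-2},\ d_l^2y_l^{-2}\,]_{l=1,2,3}$. It is thus generically nonzero for every pair.

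The expression (A5) is therefore nonzero for some phases, and $J\not\equiv0$.

### 4. Statement (iii)

Take $h_n=0$ and $t$ large. Then $\delta K$ and $\delta t$ determine $\delta Y$, because the term $t\,\delta(Y^2)$ dominates the dependence of $\delta K$ on $\delta Y$. The hypothesis reads

$$
\delta K=\delta t\,D^2+k\,\mathbb 1-(\delta H-\rho\,\delta H\rho),\qquad
\delta H=\delta h_1(Y^2+D^2)+\delta h_2\{D,Y\}+\delta h_3N^2 .
$$

So the variation is fixed by the five numbers $(\delta t,k,\delta h_n)$. By Eq. (A2) with $\delta M_i=0$, they satisfy

$$
\delta t\,\langle D^2-Y^2\rangle_i+k\,\langle\mathbb 1\rangle_i-\langle\delta H-\rho\,\delta H\rho\rangle_i=0,\qquad i=1,2,3.\tag{A6}
$$

Take $Y=Y_0$ and $V$ close to $\mathbb 1$, and multiply the $i$-th equation by $y_i^2$. The coefficient vectors of $\delta t$ and $k$ tend to $(d_i^2-y_i^2)$ and $(1,1,1)$, which are generically independent. For $\rho=\mathbb 1$ the last term in Eq. (A6) is absent, so $\delta t=k=0$ and $\delta Y=0$.

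For $\rho\ne\mathbb 1$, label the flavours so that $\rho_1\neq\rho_2$. Let $V$ be a small real rotation in the 12 plane. The coefficient vector of $\delta h_3$ is then nonzero and proportional to $(y_1^2,-y_2^2,0)$. The three vectors are independent for generic $y_i$, because their determinant contains the term $\pm y_1^2(d_2^2-d_3^2)$. Equation (A6) therefore has rank three, and at most two dimensions remain.

### 5. Statement (iv)

Take $Y=Y_0$ and $V=e^{i\epsilon B}$ with $\epsilon$ small. Then $\mathcal S$ is four-dimensional. It is spanned by the diagonal matrices and $N^2$, whose off-diagonal entries are all nonzero. The hypotheses give, for $i\neq j$ and some real $r,r'$,

$$
(y_i+y_j)\,\delta Y_{ij}=r\,(N^2)_{ij},\qquad (d_i+d_j)\,\delta Y_{ij}=r'(N^2)_{ij}.
$$

The ratios $(y_i+y_j)/(d_i+d_j)$ are generically not all equal, so $r=r'=0$. Hence $\delta Y$ and $G$ are diagonal. Equation (A1) now gives $\sum_j|V_{ji}|^2G_{jj}=0$. The matrix $|V_{ji}|^2$ is close to $\mathbb 1$ and so is invertible. Thus $G=0$ and $\delta Y=0$. ∎
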